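\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{dietz}{Dietzmann's Lemma}

\newtheorem*{thm33}{Theorem 3.3}
\newtheorem*{thm35}{Theorem 3.5}
\newtheorem*{cor36}{Corollary 3.6}
\newtheorem*{cor41}{Corollary 4.1}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fp}{\mathfrak{p}}

\title{Products of two periodic FC-groups are locally finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20D40, 20F24, 20F50, 20E15}
\keywords{Products of groups, FC-groups, It\^o's theorem, Dietzmann's Lemma, locally finite groups, bounded automorphisms}

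\begin{document}

\begin{abstract}
By a theorem of It\^o, a product $G=AB$ of two abelian subgroups is metabelian. We study the case in which $A$ and $B$ only have finite conjugacy classes, with no hypothesis on $G$. We prove that $G$ then has a normal series of length six whose factors are alternately locally finite and abelian, and that $G$ is locally finite if $A$ and $B$ are periodic. In particular, no infinite simple group is a product of two FC-groups. As an application, the Kegel--Wielandt theorem extends to products of periodic FC-groups. The proof adapts the method of finite normal sets, recently used by Kalithasan and Thomas for tensor products, to normal sets which are finite only modulo a subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is the product of its subgroups $A$ and $B$ if $G=AB=\{ab\mid a\in A,\ b\in B\}$. In \cite{Ito55}, It\^o proves that $G$ is metabelian whenever $A$ and $B$ are abelian. Few results on infinite products share the main feature of this theorem, which is that nothing is assumed about $G$; see \cite{AFG92}. One of them is due to N.~S.~Chernikov, who shows that a product of two central-by-finite groups is soluble-by-finite \cite{Che81}, \cite[Theorem~2.2.5]{AFG92}. In the opposite direction, Suchkov \cite{Suc84} constructs a product of two locally finite groups which is not even periodic.

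We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. A subset $S$ of a group $G$ is \emph{normal} if $S^g=S$ for all $g\in G$, and \emph{symmetric} if $S^{-1}=S$. We put $S^G=\{s^g\mid s\in S,\ g\in G\}$. The factors in this paper belong to the following class.

\begin{defn}[See {\cite[Section~14.5]{Rob82}}]\label{def:fc}
A group is an \emph{FC-group} if each of its conjugacy classes is finite.
\end{defn}

Central-by-finite groups are FC-groups. So are all groups with finite derived subgroup, and all restricted direct products of finite groups. In a product of two FC-groups, the commutation found by It\^o survives in the following weak form, which is the main notion of this paper.

\begin{defn}\label{def:linked}
Two normal subsets $P$ and $Q$ of a group are \emph{linked} if there is a map $\kappa$ from $P\times Q$ to a finite set such that
\begin{equation}
[u^{-1}u',\,v^{-1}v']=1 \tag{1.2.1}
\end{equation}
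for all $u,u'\in P$ and $v,v'\in Q$ for which $\kappa$ is constant on $\{u,u'\}\times\{v,v'\}$. We call the values of $\kappa$ \emph{colours}.
\end{defn}

Table~\ref{tab:products} places our results beside the ones quoted above.

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Factors $A$ and $B$ & The product $G=AB$ & Reference\\
\midrule
abelian & is metabelian & \cite{Ito55}\\
central-by-finite & is soluble-by-finite & \cite{Che81}\\
FC-groups & has a finite series with abelian or locally finite factors & Theorem~\ref{thm:main}\\
periodic FC-groups & is locally finite & Theorem~\ref{thm:periodic}\\
locally finite & need not be periodic & \cite{Suc84}\\
\bottomrule
\end{tabular}
\medskip
\caption{Products of two groups, with no hypothesis on the product.}
\label{tab:products}
\end{table}

The closest earlier work is that of Chernikov. Beyond the central-by-finite case, he studies factors with finite conjugacy classes in \cite{Che87}, and factors with finite or Chernikov derived subgroups in \cite{Che00}. As far as we know, the results available for FC-factors all need a further hypothesis, such as $G$ being locally graded. Such a hypothesis excludes finitely generated infinite simple subgroups from the outset. Without it, to the best of our knowledge, it has been open whether a product of two periodic FC-groups is locally finite, and even whether a product of two FC-groups can be an infinite simple group. We answer both questions. There is a parallel problem for abelian-by-finite factors, see \cite[Question~3]{AFG92} and \cite{AS17}. Neither class of factors contains the other, and we do not consider that problem here.

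Our main results are as follows.

\begin{thm33}
Let $G=AB$, where $A$ and $B$ are FC-groups. Then $G$ has normal subgroups $1=G_0\le G_1\le\dots\le G_6=G$ such that $G_i/G_{i-1}$ is locally finite for odd $i$ and abelian for even $i$.
\end{thm33}

For periodic factors, no abelian factor is needed.

\begin{thm35}
Let $G=AB$, where $A$ and $B$ are periodic FC-groups. Then $G$ is locally finite.
\end{thm35}

By Suchkov's example, the FC condition in Theorem~3.5 cannot be replaced by local finiteness. For arbitrary FC-factors we also obtain the following.

\begin{cor36}
Let $G=AB$, where $A$ and $B$ are FC-groups. Then $G$ is amenable, and its periodic subgroups are locally finite. If $G$ is simple, then it is finite.
\end{cor36}

Theorem~3.5 allows results on finite products to be carried over to infinite ones.

\begin{cor41}
Let $G=AB$, where $A$ and $B$ are periodic FC-groups. If $A$ and $B$ are $\pi$-groups for a set of primes $\pi$, then so is $G$. If $A$ and $B$ are locally nilpotent, then $G$ is locally soluble.
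\end{cor41}

\subsection*{Strategy of the proof}

In \cite{KT26}, Kalithasan and Thomas prove that tensor products of finite groups are finite without compatibility conditions. They expand one expression in two orders to show that the tensors form a finite normal set. A criterion in the spirit of Dietzmann and Schur then leaves only an abelian quotient, which they show to be torsion from the crossed pairing relations.

Our proof has three loosely analogous steps. Conjugating a commutator in two orders, as It\^o does, shows that the $G$-class of an element of $A$ is linked to the $G$-class of an element of $B$. These classes are usually infinite. The new point is that each ultrafilter on one class defines a subgroup modulo which the other class is finite. A relative form of the criterion, Lemma~\ref{lem:criterion}, then applies to all these subgroups uniformly. In the periodic case, a crossed homomorphism disposes of the remaining abelian factor. Section~2 contains the criterion and the commutator calculations. Section~3 contains the proofs of the two theorems and examples which limit their conclusions. Section~4 gives the application.

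\section{Preliminaries}

An automorphism $g$ of a connected graph is \emph{bounded} if the distance from a vertex $\omega$ to $g\omega$ is bounded independently of $\omega$. The following result of Trofimov \cite{Tro84,Tro85} (see also \cite{Woe91}) will play the role which Schur's theorem has in \cite{KT26}.

\begin{thm}[Trofimov]\label{thm:trofimov}
Let $M$ be a vertex-transitive group of bounded automorphisms of a connected locally finite graph. Then there is an $M$-invariant partition of the vertices into finite blocks such that the group induced by $M$ on the set of blocks is abelian.
\end{thm}

We also recall Dietzmann's Lemma \cite[14.5.7]{Rob82}.

\begin{dietz}
The subgroup generated by a finite normal set of elements of finite order is finite.
\end{dietz}

The next lemma is our finiteness criterion. For $H=1$ it reduces to the facts behind \cite[Lemma~2.2]{KT26}. The proof of (i) is Dietzmann's collecting argument, carried out near one point of a permutation representation.

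\begin{lem}\label{lem:criterion}
Let $H$ be a subgroup of a group $G$, and let $S$ be a symmetric normal subset of $G$ which is contained in a union of $k$ left cosets of $H$. Put $M=\langle S\rangle$.
\begin{enumerate}
\item[(i)] If $e\ge1$ and $s^e=1$ for all $s\in S$, then $|M:M\cap H|$ is finite and bounded in terms of $k$ and $e$.
\item[(ii)] In general, $|M':M'\cap H|$ is finite and bounded in terms of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ act on the left cosets of $H$, and let $\omega$ be the coset $H$. We have to bound the orbits $M\omega$ and $M'\omega$. Since $S$ is normal, $Sg\omega=gS\omega$ for all $g\in G$. Thus the elements of $S$ send any given point to at most $k$ points.

(i) Let $\Sigma$ be the set of points $s_j\cdots s_1\omega$ with $0\le j\le e$ and $s_i\in S$. Then $|\Sigma|\le(k+1)^e$, so the elements of $S$ have at most $r=k^{(k+1)^e}$ different restrictions to $\Sigma$. Write a point of $M\omega$ as $s_n\cdots s_1\omega$ with $s_i\in S$ and $n$ minimal, and suppose that $n\ge re$. Then $e$ of the factors agree on $\Sigma$ with a single element $s\in S$. Using $xy=(xyx^{-1})x$, move these $e$ factors unchanged to the right end of the product. The other factors are replaced by conjugates, and so remain in $S$. The product of the $e$ chosen factors sends $\omega$ to $s^e\omega=\omega$. Hence they can be deleted, contrary to the minimality of $n$. Therefore $n<re$, and $|M\omega|\le(k+1)^{re}$.

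(ii) Make $M\omega$ into a graph by joining $\omega'$ to $s\omega'$ whenever $s\in S$ and $s\omega'\ne\omega'$. This graph is connected and locally finite. Since $S$ is normal, $M$ acts on it by automorphisms. A product of $n$ elements of $S$ moves every vertex by a distance of at most $n$, so these automorphisms are bounded. By Theorem~\ref{thm:trofimov}, the orbit $M'\omega$ lies in one block, and hence is finite.

Suppose that there is no bound in terms of $k$. Choose triples $(G_i,H_i,S_i)$ satisfying the hypothesis with this $k$ and with $|M_i'\omega_i|>i$. The set $C_i=\{[s,s']\mid s,s'\in S_i\}$ is symmetric and normal, so it generates $M_i'$. A nonprincipal ultraproduct $(G,H,S)$ of these triples again satisfies the hypothesis. By the previous paragraph, $\langle S\rangle'\omega$ is finite, say of size $m$. This set contains $\omega$ and is invariant under all $[s,s']$ with $s,s'\in S$. By \L o\'s's theorem, for infinitely many $i$ there is a $C_i$-invariant set of $m$ cosets containing $\omega_i$. Then $|M_i'\omega_i|\le m$ for these $i$, a contradiction.
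\end{proof}

We record some standard facts for later use.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] In an FC-group, the elements of finite order form a characteristic subgroup which contains the derived subgroup. Every finite set of such elements lies in a finite normal subgroup.
\item[(ii)] An extension of a locally finite group by a locally finite group is locally finite. Every group $G$ has a largest locally finite normal subgroup $\tau(G)$, and $\tau(G/\tau(G))=1$.
\item[(iii)] A Cartesian power of a finite group is locally finite and has finite exponent.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement of (i) is B.~H.~Neumann's theorem \cite[14.5.9]{Rob82}, and the second follows from Dietzmann's Lemma. The first statement of (ii) is Schmidt's theorem \cite[14.3.1]{Rob82}, and it implies the second. For (iii), finitely many elements of the power have only finitely many different tuples of coordinates. Hence the subgroup they generate embeds in a finite power.
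\end{proof}

The following identity is the calculation of \cite{Ito55}. We keep track of exactly which elements have to commute.

\begin{lem}\label{lem:identity}
Let $A_0$ and $B_0$ be subgroups of a group $G$, and let $a,a_2,t,b_2\in G$ satisfy $tat^{-1}=b_2a_2$. Suppose that $A_0$ centralizes $a$ and $a_2$, and that $B_0$ centralizes $t$ and $b_2$. If $s\in A_0$, $b\in B_0$ and $bs\in A_0B_0$, then $[a,b]$ commutes with $[t,s^{-1}]$.
\end{lem}

\begin{proof}
Write $b^s=a_1b_1$ with $a_1\in A_0$ and $b_1\in B_0$. Put $r=t^{-1}$, so that $a^r=b_2a_2$. We use two rules: $[x,yz]=[x,z]$ if $y$ commutes with $x$, and $[yx,z]=[x,z]$ if $y$ commutes with $z$. Conjugating first by $s$ and then by $r$ gives
\begin{equation}
[a,b]^{sr}=[a,a_1b_1]^r=[a,b_1]^r=[b_2a_2,b_1]=[a_2,b_1]. \tag{2.4.1}
\end{equation}
In the other order,
\begin{equation}
[a,b]^{rs}=[b_2a_2,b]^s=[a_2,b]^s=[a_2,a_1b_1]=[a_2,b_1]. \tag{2.4.2}
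\end{equation}
Hence $[a,b]$ commutes with $sr(rs)^{-1}=[s^{-1},t]$, and so with its inverse $[t,s^{-1}]$.
\end{proof}

For FC-factors, subgroups $A_0$ and $B_0$ as above can be chosen of finite index. This produces linked sets.

\begin{lem}\label{lem:linked}
Let $G=AB$, where $A$ and $B$ are FC-groups. Let $F$ be a finite normal subset of $A$, and let $E$ be a finite normal subset of $B$. Then $F^G$ and $E^G$ are linked.
\end{lem}

\begin{proof}
Since $G=BA$, for each $(a,t)\in F\times E$ we can fix $b_2\in B$ and $a_2\in A$ with $tat^{-1}=b_2a_2$. Let $A_0$ be the centralizer in $A$ of all the $A$-conjugates of the finitely many elements $a$ and $a_2$. Let $B_0$ be the centralizer in $B$ of all the $B$-conjugates of the elements $t$ and $b_2$. Then $A_0$ and $B_0$ are normal of finite index in $A$ and $B$, respectively. Every double coset $A_0gB_0$ has the form $A_0pqB_0=pA_0B_0q$ with $p\in A$ and $q\in B$. In particular, there are only finitely many of them.

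For each $u\in F^G$ fix an expression $u=a^x$ with $a\in F$ and $x\in G$. For each $v\in E^G$ fix an expression $v=t^y$ with $t\in E$ and $y\in G$. Define
\[
\kappa(u,v)=(a,\ t,\ A_0xy^{-1}B_0).
\]
Suppose that $\kappa$ is constant on $\{u,u'\}\times\{v,v'\}$. Then $u=a^x$, $u'=a^{x'}$, $v=t^y$ and $v'=t^{y'}$, where the four elements
\begin{equation}
xy^{-1},\qquad x'y^{-1},\qquad xy'^{-1},\qquad x'y'^{-1} \tag{2.5.1}
\end{equation}
lie in one set $pA_0B_0q$. Replace $(a,x,x')$ by $(a^p,p^{-1}x,p^{-1}x')$, and $(t,y,y')$ by $(t^{q^{-1}},qy,qy')$. This does not change $u,u',v,v'$. We still have $a\in F$ and $t\in E$, and now the elements (2.5.1) lie in $A_0B_0$.

Two further operations keep the elements (2.5.1) in $A_0B_0$. First, we may multiply $x$ or $x'$ on the left by an element of $A_0$, and $y$ or $y'$ on the left by an element of $B_0$. This does not change $u,u',v,v'$. Second, we may multiply all of $x,x',y,y'$ on the right by the same element. This conjugates $u,u',v,v'$ simultaneously, and so does not affect (1.2.1). Using the first operation we arrange that $x=y$, and using the second that $x=y=1$. Then $x'\in A_0B_0$ and $y'\in B_0A_0$. Using the first operation again, we may assume that $x'=b\in B_0$ and $y'=s^{-1}\in A_0$. Now
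\[
bs=x'y'^{-1}\in A_0B_0,\qquad u^{-1}u'=[a,b],\qquad v^{-1}v'=[t,s^{-1}],
\]
and (1.2.1) follows from Lemma~\ref{lem:identity}.
\end{proof}

\section{The structure of a product of two FC-groups}

In this section we prove the two main theorems. The central step is the following lemma on linked sets, in which $G$ is an arbitrary group.

\begin{lem}\label{lem:ultra}
Let $P$ and $Q$ be linked symmetric normal subsets of a group $G$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $L_0=\langle P\rangle'$ and $M_0=\langle Q\rangle'$;
\item[(b)] $L_0=\langle P\rangle$ and $M_0=\langle Q\rangle$, and the elements of $P\cup Q$ have bounded finite orders.
\end{enumerate}
Then $L_0\cap M_0$ contains an FC-subgroup $U$, normal in $G$, such that $(L_0\cap M_0)/U$ embeds in a Cartesian power of a finite group.
\end{lem}

\begin{proof}
Let $\kappa$ be as in Definition~\ref{def:linked}, with $k$ colours. For an ultrafilter $\fp$ on the set $P$, principal or not, put
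\[
H_\fp=\{h\in G\mid \text{the map } u\mapsto uhu^{-1} \text{ is constant on some member of } \fp\}.
\]
This is a subgroup of $G$, because $\fp$ is closed under finite intersections.

For each $v\in Q$ there is exactly one colour $\kappa_\fp(v)$ such that $\{u\in P\mid\kappa(u,v)=\kappa_\fp(v)\}\in\fp$. Suppose that $\kappa_\fp(v)=\kappa_\fp(v')$, and put $h=v^{-1}v'$. Then there is $X\in\fp$ such that $\kappa$ is constant on $X\times\{v,v'\}$. By (1.2.1), $h$ commutes with $u^{-1}u'$ for all $u,u'\in X$. This means that $uhu^{-1}=u'hu'^{-1}$, and so $h\in H_\fp$. Therefore $Q$ is contained in a union of $k$ left cosets of $H_\fp$. By Lemma~\ref{lem:criterion}, there is an integer $m$ such that
\begin{equation}
|M_0:M_0\cap H_\fp|\le m\qquad\text{for every ultrafilter $\fp$ on $P$.} \tag{3.1.1}
\end{equation}

Let $U_0$ be the intersection of all subgroups of index at most $m$ in $M_0$. It is characteristic in $M_0$, and hence normal in $G$. The actions on the cosets of these subgroups embed $M_0/U_0$ in a Cartesian power of $\Sym(m)$.

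Let $h\in U_0$. We claim that the map $u\mapsto uhu^{-1}$ takes only finitely many values on $P$. Otherwise the complements of its fibres have the finite intersection property, so they all belong to some ultrafilter $\fp$. Then $h\notin H_\fp$, whereas $U_0\le H_\fp$ by (3.1.1). This proves the claim. It follows that $P$ is contained in a union of finitely many left cosets of $C_G(h)$. A second application of Lemma~\ref{lem:criterion} gives
\begin{equation}
|L_0:L_0\cap C_G(h)|<\infty\qquad\text{for all } h\in U_0. \tag{3.1.2}
\end{equation}
Put $U=L_0\cap U_0$. By (3.1.2), $U$ is an FC-group, and $(L_0\cap M_0)/U$ embeds in $M_0/U_0$.
\end{proof}

Next we combine the subgroups which Lemma~\ref{lem:ultra} gives for different finite subsets of $A$ and $B$.

\begin{prop}\label{prop:V}
Let $G=AB$, where $A$ and $B$ are FC-groups, and suppose that $\tau(G)=1$. Put $L=\langle A^G\rangle$ and $M=\langle B^G\rangle$. Assume that one of the following holds:
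\begin{enumerate}
\item[(a)] $V=L'\cap M'$;
\item[(b)] $V=L\cap M$, and $A$ and $B$ are periodic.
\end{enumerate}
Then $V$ contains a torsion-free abelian subgroup $D$, normal in $G$, such that $V/D$ is locally finite.
\end{prop}

\begin{proof}
Let $I$ be the set of pairs $i=(F,E)$, where $F$ and $E$ are finite symmetric normal subsets of $A$ and $B$, respectively. It is directed by inclusion. Put $V_i=\langle F^G\rangle'\cap\langle E^G\rangle'$ in case (a), and $V_i=\langle F^G\rangle\cap\langle E^G\rangle$ in case (b). Since $A$ and $B$ are FC-groups, $V$ is the directed union of the $V_i$. In case (b), the elements of $F^G\cup E^G$ have bounded orders.

By Lemmas~\ref{lem:linked}, \ref{lem:ultra} and~\ref{lem:basic}(iii), each $V_i$ contains an FC-subgroup $U_i$, normal in $G$, such that $V_i/U_i$ is locally finite of finite exponent. By Lemma~\ref{lem:basic}(i), the elements of finite order in $U_i$ form a locally finite normal subgroup of $G$ which contains $U_i'$. As $\tau(G)=1$, the group $U_i$ is torsion-free abelian.

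Let $x\in U_i$ and $y\in U_j$. Choose $l\in I$ with $V_iV_j\le V_l$, and let $e$ be the exponent of $V_l/U_l$. The commutator $[x,y]$ lies in $U_i\cap U_j$, so it commutes with $x$ and $y$. Since $x^e$ and $y^e$ lie in the abelian group $U_l$, we get
\[
[x,y]^{e^2}=[x^e,y^e]=1.
\]
As $U_i$ is torsion-free, $[x,y]=1$. Thus the $U_i$ generate an abelian normal subgroup $D$ of $G$, which is torsion-free because $\tau(G)=1$. Finally, $V/D$ is the directed union of the groups $V_iD/D$, and each of these is a quotient of the locally finite group $V_i/U_i$.
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{thm:main}
Let $G=AB$, where $A$ and $B$ are FC-groups. Then $G$ has normal subgroups $1=G_0\le G_1\le\dots\le G_6=G$ such that $G_i/G_{i-1}$ is locally finite for odd $i$ and abelian for even $i$.
\end{thm}

\begin{proof}
Put $G_1=\tau(G)$. The hypothesis passes to quotients, so by Lemma~\ref{lem:basic}(ii) we may assume that $G_1=1$. With the notation of Proposition~\ref{prop:V}(a), put
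\[
G_2=D,\qquad G_3=L'\cap M',\qquad G_4=L\cap M,\qquad G_5=G'G_4.
\]
Then $G_2$ is abelian and $G_3/G_2$ is locally finite. Clearly $G_4/G_3$ and $G/G_5$ are abelian. The groups $G/L$ and $G/M$ are quotients of $B$ and $A$, respectively, and $G/G_4$ embeds in their direct product. Hence $G/G_4$ is an FC-group, and its derived subgroup $G_5/G_4$ is locally finite by Lemma~\ref{lem:basic}(i).
\end{proof}

For periodic factors it remains to remove the subgroup $D$. This corresponds to the step in \cite{KT26} which shows that the abelianization is torsion. The sums over a finite group used there are not available, and we work with the linear span of a finite normal set instead.

\begin{lem}\label{lem:abelian}
Let $G=AB$, where $A$ is a periodic FC-group and $B$ is periodic. Then every torsion-free abelian normal subgroup $D$ of $G$ is trivial.
\end{lem}

\begin{proof}
Put $A_1=A\cap BD$. Since $B\cap D=1$, each $a\in A_1$ can be written uniquely as $a=b\,\delta(a)$ with $b\in B$ and $\delta(a)\in D$. The map $\delta\colon A_1\to D$ is surjective, because $G=BA$. The elements $a$ and $b$ act in the same way on the abelian group $D$. Hence, writing $D$ additively, we have
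\begin{equation}
\delta(aa')=\delta(a)^{a'}+\delta(a')\qquad\text{for all } a,a'\in A_1. \tag{3.4.1}
\end{equation}
Regard $D$ as a subgroup of $D\otimes\mathbb{Q}$. By (3.4.1), the rule $w\cdot a=w^a+\delta(a)$ defines an affine action of $A_1$ on $D\otimes\mathbb{Q}$.

Let $F$ be a finite normal subgroup of $A_1$, and let $W$ be the rational span of $\delta(F)$. By (3.4.1), $W^u=W$ for all $u\in F$. Put $C=\{c\in A_1\mid\delta(c)\in W\}$. For $c\in C$ and $u\in F$ we have $uc=cu'$ with $u'\in F$. Expanding both sides by (3.4.1) yields
\[
\delta(u)^c=\delta(c)^{u'}+\delta(u')-\delta(c)\in W.
\]
As $W$ has finite dimension $n$, say, it follows that $W^c=W$ and $W\cdot c=W$. Conversely, $W\cdot c=W$ implies $\delta(c)=0\cdot c\in W$. Thus $C$ is the stabilizer of $W$ in the affine action.

The group induced by $C$ on $W$ embeds in $\GL_{n+1}(\mathbb{Q})$ and is periodic. By a theorem of Schur, periodic subgroups of $\GL_{n+1}(\mathbb{Q})$ are finite (see \cite[8.1.11]{Rob82}). Hence the orbit $0\cdot C=\delta(C)=D\cap W$ is finite. It is a subgroup of the torsion-free group $D$, so it is trivial, and $\delta(F)=0$. By Lemma~\ref{lem:basic}(i), $A_1$ is the union of its finite normal subgroups. Therefore $D=\delta(A_1)=0$.
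\end{proof}

\begin{thm}\label{thm:periodic}
Let $G=AB$, where $A$ and $B$ are periodic FC-groups. Then $G$ is locally finite.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), we may assume that $\tau(G)=1$. We use the notation of Proposition~\ref{prop:V}(b). By Lemma~\ref{lem:abelian}, $D=1$. Hence $L\cap M$ is locally finite, and so it is trivial. Thus $G$ embeds in $G/L\times G/M$. The two factors are quotients of $B$ and $A$, which are locally finite by Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{cor}\label{cor:simple}
Let $G=AB$, where $A$ and $B$ are FC-groups. Then $G$ is amenable, and its periodic subgroups are locally finite. If $G$ is simple, then it is finite.
\end{cor}

\begin{proof}
Abelian groups and locally finite groups are amenable, and amenability is preserved by extensions. So $G$ is amenable by Theorem~\ref{thm:main}. The series of that theorem cuts a periodic subgroup into locally finite factors, and Lemma~\ref{lem:basic}(ii) gives the second claim.

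Let $G$ be simple. We may assume that it is nonabelian. If $A$ or $B$ is trivial, then $G$ is an FC-group. Otherwise, choose finite symmetric normal subsets $F$ of $A$ and $E$ of $B$, each containing a nontrivial element. Then $\langle F^G\rangle'=\langle E^G\rangle'=G$. By Lemmas~\ref{lem:linked} and~\ref{lem:ultra}, $G$ is either an FC-group or residually finite. In every case $G$ has a proper subgroup of finite index, and hence it is finite.
\end{proof}

\begin{rem}\label{rem:main}
(a) The proof of Theorem~\ref{thm:periodic} uses only part (i) of Lemma~\ref{lem:criterion}. It is therefore independent of Trofimov's theorem.

(b) For central-by-finite factors, Chernikov's conclusion that $G$ is soluble-by-finite is stronger than that of Theorem~\ref{thm:main}. The example below shows that it fails for FC-factors. We do not decide whether it holds when $A'$ and $B'$ are finite, and we do not claim that the length six in Theorem~\ref{thm:main} is best possible.
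\end{rem}

The locally finite factors in Theorem~\ref{thm:main} cannot all be collected at the top of the series, nor all at the bottom.

\begin{example}\label{ex:sym}
For each prime $p\ge5$, let $z_p$ be a $p$-cycle in $\Sym(p)$. Let $R$ be the restricted direct product of the groups $\Sym(p)$. Inside their Cartesian product, put $z=(z_p)_p$ and $G=\langle z\rangle R$. Let $A$ be the abelian group generated by $z$ and all the $z_p$, and let $B$ be the restricted direct product of the point stabilizers $\Sym(p-1)$. Then $B$ is an FC-group with infinite derived subgroup. Since $\Sym(p)=\langle z_p\rangle\Sym(p-1)$, we have $G=AB$. A nontrivial normal subgroup of $G$ fails to centralize some factor $\Sym(p)$, and so it contains $\Alt(p)$. Hence $G$ has no nontrivial soluble normal subgroup. As $z$ has infinite order, $G$ is not soluble-by-(locally finite).

On the other hand, the permutational wreath product $\mathbb{Z}^5\rtimes\Alt(5)$ is the product of an abelian group and a finite group. It is insoluble and has no nontrivial periodic normal subgroup. Hence it is not (locally finite)-by-soluble.
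\end{example}

\section{Applications to $\pi$-groups and to the Kegel--Wielandt theorem}

In this section we transfer two results on finite products to products of periodic FC-groups. The first is that a finite product of two $\pi$-groups is a $\pi$-group. The second is the theorem of Kegel and Wielandt that a finite product of two nilpotent groups is soluble (see \cite[Section~2.4]{AFG92}). The argument with normalizers used below is classical, see \cite[Chapter~1]{AFG92}. What is new is that local finiteness of $G$ need not be assumed.

\begin{cor}\label{cor:kw}
Let $G=AB$, where $A$ and $B$ are periodic FC-groups. If $A$ and $B$ are $\pi$-groups for a set of primes $\pi$, then so is $G$. If $A$ and $B$ are locally nilpotent, then $G$ is locally soluble.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:basic}(i), every finite subset of $G$ lies in a subgroup $H=\langle F,E\rangle$, where $F$ and $E$ are finite normal subgroups of $A$ and $B$, respectively. By Theorem~\ref{thm:periodic}, $H$ is finite. Suppose that $ab$ normalizes $H$, where $a\in A$ and $b\in B$. Then $H^a=H^{b^{-1}}$ contains both $F$ and $E$, so it equals $H$. Hence $N_G(H)=N_A(H)N_B(H)$. Thus the finite group $K=N_G(H)/C_G(H)$ is the product of the images of $N_A(H)$ and $N_B(H)$, and it contains a copy of $H/Z(H)$.

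If $A$ and $B$ are $\pi$-groups, then so are $K$ and $H/Z(H)$. By the Schur--Zassenhaus theorem, $H$ is the direct product of a $\pi$-group and a central $\pi'$-group. The latter is trivial, since $H$ is generated by $\pi$-elements. If $A$ and $B$ are locally nilpotent, then $K$ is a product of two nilpotent subgroups. By the Kegel--Wielandt theorem, $K$ is soluble, and hence so is $H$.
\end{proof}

\end{document}
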